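# Short proofs of the Pagès–Sagna quantization bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pagès and Sagna showed that the squared error of the quantization scheme for a backward SDE is bounded by a sum of squared quantization errors, with constants that stay bounded as the time mesh is refined. We give a short, self-contained proof. It applies Pythagoras' theorem once, to the argument of the nonlinearity rather than to its value. This treats $Y$ and $Z$ together and needs no linearization of the driver. One constant in the original statement is incorrect: the exponent $1+[f]_{\rm Lip}$ must be $(1+[f]_{\rm Lip})^2$, and we show that this is the least possible correction. We also give a self-contained proof of the distortion mismatch theorem from the same paper, without its absolute continuity hypothesis.

## 1. Results and background

### 1.1 The main theorem

We use the setting of Pagès and Sagna [PS]. Theorem numbers and formulas refer to the arXiv version. We write $|\cdot|$ for the Euclidean norm (the Frobenius norm for matrices) and $\|\cdot\|$ for the $L^2$ norm.

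Fix $T>0$ and integers $n\ge n_0\ge1$. Put $\Delta=T/n$, $\Delta_0=T/n_0$ and $t_k=k\Delta$. Let $W$ be a $q$-dimensional Brownian motion with filtration $(\mathcal F_t)$, and let $\varepsilon_{k+1}=(W_{t_{k+1}}-W_{t_k})/\sqrt\Delta$. The Euler scheme starts at $X_0=x_0\in\mathbb R^d$ and is given by
$$X_{k+1}=G_k(X_k,\varepsilon_{k+1}),\qquad G_k(x,u)=x+\Delta\, b(t_k,x)+\sqrt\Delta\,\sigma(t_k,x)u .$$
The coefficients $b$ and $\sigma$ are Lipschitz in $x$, uniformly in $t$, with constants $[b]$ and $[\sigma]$. The terminal function $h:\mathbb R^d\to\mathbb R$ is $H$-Lipschitz, and the real-valued driver satisfies
$$|f(t,x,y,z)-f(t,x',y',z')|\le L\,(|x-x'|+|y-y'|+|z-z'|).$$

Let $\hat X_k=\pi_k(X_k)$, where $\pi_k:\mathbb R^d\to\mathbb R^d$ is any Borel map with finite range. Write $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal F_{t_k}]$ and $\hat{\mathbb E}_k=\mathbb E[\,\cdot\mid\hat X_k]$. The time-discrete scheme and the quantized scheme start from $Y_n=h(X_n)$ and $\hat Y_n=h(\hat X_n)$. For $k<n$,
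$$
\begin{aligned}
Z_k&=\Delta^{-1/2}\,\mathbb E_k[Y_{k+1}\varepsilon_{k+1}], &
Y_k&=\mathbb E_kY_{k+1}+\Delta f(t_k,X_k,\mathbb E_kY_{k+1},Z_k),\\
\hat Z_k&=\Delta^{-1/2}\,\hat{\mathbb E}_k[\hat Y_{k+1}\varepsilon_{k+1}], &
\hat Y_k&=\hat{\mathbb E}_k\hat Y_{k+1}+\Delta f(t_k,\hat X_k,\hat{\mathbb E}_k\hat Y_{k+1},\hat Z_k).
\end{aligned}
$$
In [PS], our $X,Y,Z,\hat Z$ are denoted $\bar X,\tilde Y,\tilde\zeta,\hat\zeta$. The errors are
$$\delta_k=\|X_k-\hat X_k\|,\qquad \eta_k=\|Y_k-\hat Y_k\|.$$

The constants of [PS] can be written as follows, with $L/\kappa_0=0$ when $L=0$:
$$c=[b]+\tfrac12\big([\sigma]^2+\Delta_0[b]^2\big),\qquad \kappa_0=c+L+\tfrac12L^2,$$
$$\ell_k=(H+L/\kappa_0)\,e^{\kappa_0(T-t_k)},\qquad M_k=e^{2c\Delta_0}\ell_{k+1}^2,$$
$$K_n=H^2,\qquad K_k=\ell_k^2+(1+\Delta_0)L^2\big(\Delta_0(1+M_k)+qM_k\big)\quad(k<n).$$
Their main theorem [PS, Theorem 3.2] asserts that
$$\eta_k^2\le\sum_{i=k}^n e^{\theta(t_i-t_k)}K_i\,\delta_i^2\qquad(0\le k\le n), \tag{A}$$
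$$\Delta\sum_{k=0}^{n-1}\|Z_k-\hat Z_k\|^2\le\sum_{k=0}^{n-1}\big(qM_k\,\delta_k^2+\eta_{k+1}^2\big). \tag{B}$$

The exponent printed there is $\theta=1+L$. With that value, (A) is false in general. Section 3.2 gives a counterexample and shows that $\theta\ge(1+L)^2$ is necessary for every $L>0$. We prove the following.

**Theorem 1.** *Let $\theta=(1+L)^2$.*

*(a) For $0\le k\le n$,*
$$\eta_k^2\le e^{\theta(T-t_k)}H^2\delta_n^2+\sum_{i=k}^{n-1}e^{\theta(t_i-t_k)}\,(\ell_i^2+L^2\Delta)\,\delta_i^2 .$$

*(b) For $0\le k<n$,*
$$\Delta\|Z_k-\hat Z_k\|^2\le M_k\,\delta_k^2+\eta_{k+1}^2 .$$

Since $\ell_i^2+L^2\Delta\le K_i$ for $i<n$, part (a) gives (A) with the corrected exponent. Summing (b) gives (B) as printed. There is no restriction on the step size, and the dependence on $q$ has disappeared.

### 1.2 Distortion mismatch

The other general theorem of [PS] concerns optimal grids. A nonempty set $\Gamma\subset\mathbb R^d$ of at most $N$ points is an *$L^r$-optimal $N$-grid* for a random vector $X$ if it minimizes $\mathbb E\operatorname{dist}(X,\Gamma)^r$ among all such sets.

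**Theorem 2.** *Let $0<r\le s<r+d$ and $p>sd/(r+d-s)$. There is a constant $C=C(d,r,s,p)$ such that, for every $\mathbb R^d$-valued $X\in L^p$, every $N\ge1$ and every $L^r$-optimal $N$-grid $\Gamma$ for $X$,*
$$\|\operatorname{dist}(X,\Gamma)\|_s\le C\,\|X\|_p\,N^{-1/d}.$$

This contains [PS, Theorem 4.3]. That theorem gives the rate $O(N^{-1/d})$ under the same moment condition, and assumes in addition that the law of $X$ has a nonzero absolutely continuous part. We do not revisit the time discretization error or the application to filtering in [PS].

### 1.3 Previous work and what is new

**Theorem 1.** Bally and Pagès [BP] introduced the analysis of quantization trees by propagation of Lipschitz constants. They obtained bounds of the form $\eta_k\le C\sum_i\delta_i$. The sum of squares in [PS] comes from orthogonality of conditional expectation, an idea credited there to Pagès and Wilbertz; see [PW]. Earlier, Gobet, Lemor and Warin [GLW, Theorem 2] bounded the errors in $Y$ and $Z$ of a regression scheme, for small steps, by a sum of squared projection errors. They also use the orthogonality of $1$ and the Brownian increments. Among later papers, [CGG] quotes (A) from [PS], and [NP] studies a different, recursively quantized scheme. The only earlier proof of (A) and (B) that I know is the one in [PS].

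That proof applies Pythagoras' theorem to $Y_k-\hat Y_k$. It linearizes the driver twice, using five difference quotients. It estimates three separate projection errors, those of $Y_k$, $\mathbb E_kY_{k+1}$ and $Z_k$. It then makes a second orthogonal decomposition to obtain (B).

We keep Lipschitz propagation and orthogonality, but apply them to the single vector $(\mathbb E_kY_{k+1},\sqrt\Delta Z_k)$. One step of the scheme then becomes a linear contraction followed by a deterministic Lipschitz map. No linearization is needed, and there is only one projection error. Both parts of the theorem follow from the single inequality (4) below. The same inequality also removes a factor $n$ from the bound on the squared error in $Z$ (Corollary 3).

**Theorem 2.** The proof in [PS] imports from Graf, Luschgy and Pagès [GLP, proof of Theorem 2] a bound on the difference of two consecutive optimal distortions. That bound rests on Zador's theorem and on the empirical measure theorem for optimal grids. The non-asymptotic version in [NP, Section 2] keeps the absolute continuity hypothesis and has a constant that depends on the law of $X$.

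From [GLP] we take the ideas of inserting a point and of deleting a point chosen by Markov's inequality. From [PS] we take the averaging of the inserted point against an auxiliary measure, followed by Hölder's inequality. The new steps are to use that same measure to choose the deleted point, and to bound the error in terms of itself. These steps replace both limit theorems. They also remove the absolute continuity hypothesis and make the constant universal.

No result from these papers is used in the proofs below.

## 2. Proof of Theorem 1

Put $\xi_{k+1}=(1,\varepsilon_{k+1})\in\mathbb R^{1+q}$ and
$$V_k=\mathbb E_k[Y_{k+1}\xi_{k+1}]=(\mathbb E_kY_{k+1},\sqrt\Delta Z_k),\qquad
\hat V_k=\hat{\mathbb E}_k[\hat Y_{k+1}\xi_{k+1}]=(\hat{\mathbb E}_k\hat Y_{k+1},\sqrt\Delta\hat Z_k).$$
For $v=(y,u)\in\mathbb R\times\mathbb R^q$, let $F_k(x,v)=y+\Delta f(t_k,x,y,u/\sqrt\Delta)$. The two schemes become
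$$Y_k=F_k(X_k,V_k),\qquad \hat Y_k=F_k(\hat X_k,\hat V_k).$$

**Three elementary inequalities.** Let $\rho=e^{(L+L^2/2)\Delta}$, so that $(1+L\Delta)^2+L^2\Delta\le\rho^2$. By Cauchy–Schwarz in $\mathbb R^2$,
$$
\begin{aligned}
|F_k(x,v)-F_k(x',v')|&\le L\Delta|x-x'|+(1+L\Delta)|y-y'|+L\sqrt\Delta\,|u-u'|\\
&\le L\Delta|x-x'|+\rho\,|v-v'| .
\end{aligned}\tag{1}
$$
The coordinates of $\xi_{k+1}$ are orthonormal in $L^2$. By independence, they remain orthonormal conditionally on $\hat X_k$. Bessel's inequality therefore gives, for real $U\in L^2$,
$$\big|\mathbb E[U\xi_{k+1}]\big|\le\|U\|,\qquad \big\|\hat{\mathbb E}_k[U\xi_{k+1}]\big\|\le\|U\|. \tag{2}$$
Since $\varepsilon_{k+1}$ is centred with identity covariance,
$$\|G_k(x,\varepsilon_{k+1})-G_k(x',\varepsilon_{k+1})\|^2\le\big((1+\Delta[b])^2+\Delta[\sigma]^2\big)|x-x'|^2\le e^{2c\Delta}|x-x'|^2. \tag{3}$$

**Lipschitz constants.** Define $y_n=h$ and, for $k<n$,
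$$v_k(x)=\mathbb E\big[y_{k+1}(G_k(x,\varepsilon_{k+1}))\,\xi_{k+1}\big],\qquad y_k(x)=F_k(x,v_k(x)).$$
By backward induction from $\lambda_n=H$, the functions $v_k$ and $y_k$ are Lipschitz with respective constants
$$\mu_k=e^{c\Delta}\lambda_{k+1}\quad\text{(by (2) and (3))},\qquad \lambda_k=L\Delta+\rho\mu_k\quad\text{(by (1))}.$$
As $\varepsilon_{k+1}$ is independent of $\mathcal F_{t_k}$, the same induction gives $V_k=v_k(X_k)$ and $Y_k=y_k(X_k)$. Since $\rho e^{c\Delta}=e^{\kappa_0\Delta}\ge1+\kappa_0\Delta$, we have $\lambda_k+L/\kappa_0\le e^{\kappa_0\Delta}(\lambda_{k+1}+L/\kappa_0)$. Hence $\lambda_k\le\ell_k$ and $\mu_k^2\le M_k$.

**The key inequality.** By the tower property,
$$V_k-\hat V_k=(V_k-\hat{\mathbb E}_kV_k)+\hat{\mathbb E}_k\big[(Y_{k+1}-\hat Y_{k+1})\xi_{k+1}\big],$$
and the two terms are orthogonal. The first has norm at most $\|v_k(X_k)-v_k(\hat X_k)\|\le\mu_k\delta_k$, because $\hat{\mathbb E}_kV_k$ is the best approximation of $V_k$ by a function of $\hat X_k$. The second has norm at most $\eta_{k+1}$, by (2). Thus
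$$\boxed{\ \|V_k-\hat V_k\|^2\le\mu_k^2\delta_k^2+\eta_{k+1}^2\ } \tag{4}$$

**Conclusion.** Dropping the first coordinate in (4) gives (b).

For (a), inequalities (1) and (4) give $\eta_k\le L\Delta\delta_k+\rho\,(\mu_k^2\delta_k^2+\eta_{k+1}^2)^{1/2}$. Square this, and in the cross term bound the square root by $\mu_k\delta_k+\eta_{k+1}$:
$$
\begin{aligned}
\eta_k^2&\le\lambda_k^2\delta_k^2+2\Delta\,(L\delta_k)(\rho\eta_{k+1})+\rho^2\eta_{k+1}^2\\
&\le(\ell_k^2+L^2\Delta)\,\delta_k^2+(1+\Delta)\rho^2\,\eta_{k+1}^2 .
\end{aligned}
$$
Since $(1+\Delta)\rho^2\le e^{(1+L)^2\Delta}$ and $\eta_n\le H\delta_n$, iteration gives (a). ∎

## 3. Two complements

Neither result in this section is needed for Theorem 1.

### 3.1 A better bound for $Z$

Together, (A) and (B) bound $\Delta\sum_k\|Z_k-\hat Z_k\|^2$ by $Cn\sum_k\delta_k^2$. Keeping the first coordinate in (4) removes the factor $n$. The telescoping argument is the usual one for BSDE schemes; see [GLW].

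**Corollary 3.** *Under the assumptions of Theorem 1,*
$$\Delta\sum_{k=0}^{n-1}\|Z_k-\hat Z_k\|^2\le 2e^{2L(1+L)T}\Big(H^2\delta_n^2+\sum_{k=0}^{n-1}(1+M_k)\,\delta_k^2\Big).$$

*Proof.* Let $a_k=\|\mathbb E_kY_{k+1}-\hat{\mathbb E}_k\hat Y_{k+1}\|$ and $z_k=\sqrt\Delta\,\|Z_k-\hat Z_k\|$. By (4), $a_k^2+z_k^2\le M_k\delta_k^2+\eta_{k+1}^2$. By the first line of (1),
$$\eta_k\le L\Delta\delta_k+(1+L\Delta)a_k+L\sqrt\Delta\,z_k .$$
Let $R=e^{2L(1+L)\Delta}$, so that $L^2\Delta^2+(1+L\Delta)^2+2L^2\Delta\le R$. Cauchy–Schwarz gives
$$\eta_k^2\le R\big(\delta_k^2+a_k^2+\tfrac12z_k^2\big)\le R\big((1+M_k)\delta_k^2+\eta_{k+1}^2-\tfrac12z_k^2\big).$$
Multiply by $R^k$ and sum over $k<n$. The terms in $\eta$ telescope, leaving
$$\eta_0^2+\tfrac12\sum_{k<n}R^{k+1}z_k^2\le R^n\eta_n^2+\sum_{k<n}R^{k+1}(1+M_k)\delta_k^2 .$$
The claim follows from $1\le R^{k+1}\le R^n$ and $\eta_n\le H\delta_n$. ∎

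### 3.2 The exponent in (A)

The printed exponent $1+L$ fails even for optimal quantizers. Take
$$d=q=n=n_0=1,\quad T=\tfrac14,\quad x_0=0,\quad b=0,\quad\sigma=1,\quad h(x)=x,\quad f=4z,$$
with the optimal one-point quantizers $\hat X_0=\hat X_1=0$. Then $Y_0=1$, $\hat Y_0=0$, $\delta_0=0$ and $\delta_1^2=1/4$. So (A) with $\theta=1+L$ would say $1\le e^{5/4}/4$, whereas $e^{5/4}/4<0.88$.

The discrepancy comes from two slips in the computation in [PS]. A term $L^2\Delta$ is replaced by $(L\Delta)^2$ and then absorbed, and a factor $e^{L\Delta}$ is not squared. They affect only the constants.

**Proposition 4.** *Fix $L>0$ and $\theta\in\mathbb R$. If (A) holds for all data as in Section 1.1 with this value of $L$, then $\theta\ge(1+L)^2$.*

*Proof.* Take $d=q=n=n_0=1$, $T=\Delta$, $x_0=0$ and
$$b(t,x)=x/\Delta,\qquad\sigma=1,\qquad h(x)=\Delta x,\qquad f=L(x+y+z).$$
Then $X_1=\sqrt\Delta\,\varepsilon_1$, $H=\Delta$ and $c=3/(2\Delta)$. As $\Delta\to0$, both $\ell_0^2$ and $M_0$ are $O(\Delta^2)$, so $K_0=L^2\Delta+O(\Delta^2)$.

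Choose $\hat X_0=-1/L$ and put $U=\Delta(X_1-\hat X_1)$. Then $K_1\delta_1^2=\|U\|^2$ and
$$Y_0-\hat Y_0=\Delta+\mathbb E\big[U(1+L\Delta+L\sqrt\Delta\,\varepsilon_1)\big].$$
Finite-valued Borel functions of $X_1$ are dense among the square-integrable functions of $\varepsilon_1$. For fixed $\Delta$, we may therefore let $U$ tend to $1+L\sqrt\Delta\,\varepsilon_1$ in $L^2$. In the limit, (A) with $k=0$ gives
$$\big(1+(1+L+L^2)\Delta\big)^2\le\Delta+O(\Delta^2)+e^{\theta\Delta}(1+L^2\Delta).$$
Comparing the terms of order $\Delta$ yields $2(1+L+L^2)\le1+\theta+L^2$, that is, $\theta\ge(1+L)^2$. ∎

## 4. Proof of Theorem 2

We move one well-chosen point of $\Gamma$ to a random location and use the fact that the distortion cannot decrease. The notation is independent of Sections 2 and 3. Balls are open, and $\lesssim$ hides constants depending only on $d,r,s,p$. Note that $p>s\ge r$.

**Normalization.** The case $X=0$ a.s. is trivial, so by scaling assume $\|X\|_p=1$. We may assume that $\Gamma$ has exactly $N$ points: by optimality, adding points up to that number leaves $\operatorname{dist}(X,\Gamma)$ a.s. unchanged. Put
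$$\phi(x)=\operatorname{dist}(x,\Gamma),\qquad S=\|\phi(X)\|_s,\qquad w(x)=2^{1+1/r}+|x|.$$
Comparison with the grid $\{0\}$ gives $\mathbb E\phi(X)^r\le\mathbb E|X|^r\le1$. Since $\phi(0)\le|X|+\phi(X)$, it follows that $\phi(0)^r\le2^{r+1}$. Hence $\phi\le w$. As $\mathbb E\,w(X)^p\lesssim1$, we get $S\lesssim1$. This settles $N=1$, so let $N\ge2$.

Let $\beta=p(r+d-s)/s$. The hypotheses give $\beta>d$ and $\beta r/d\le p$. Let $\nu$ be the probability measure on $\mathbb R^d$ with density proportional to $w^{-\beta}$. If $0\le t\le w(x)$, then $w\le2w(x)$ on $B(x,t/2)$, so
$$t^d\,w(x)^{-\beta}\lesssim\nu\big(B(x,t/2)\big). \tag{5}$$

**Choosing the point.** Let $(Q_a)_{a\in\Gamma}$ be a Borel partition of $\mathbb R^d$ with $\phi(x)=|x-a|$ on $Q_a$. Let $a_0$ be a point of $\Gamma$ nearest to $0$. For each of the other $N-1$ points $a$, put
$$t_a=\operatorname{dist}(a,\Gamma\setminus\{a\})\le|a|+|a_0|\le w(a).$$
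The balls $B(a,t_a/2)$ are disjoint. So the three families
$$\alpha_a=\mathbb E[\phi(X)^r;\,X\in Q_a],\qquad m_a=\mathbb E[w(X)^p;\,X\in Q_a],\qquad\nu_a=\nu\big(B(a,t_a/2)\big)$$
have sums at most $S^r$, $\mathbb E\,w(X)^p$ and $1$, respectively. In each family, fewer than a third of the terms exceed three times the mean. We can therefore fix one $a\ne a_0$ with
$$\alpha_a\lesssim S^r/N,\qquad m_a\lesssim1/N,\qquad\nu_a\lesssim1/N.$$

By (5), together with $\beta r/d\le p$ and $w\ge1$, we have $t_a^r\lesssim\nu_a^{r/d}w(a)^p$. For $x\in Q_a$ we have $w(a)\le w(x)+\phi(x)\le2w(x)$. Consequently
$$g:=\mathbb E\big[(\phi(X)+t_a)^r;\,X\in Q_a\big]\lesssim\alpha_a+\nu_a^{r/d}m_a\lesssim \frac{S^r}{N}+N^{-1-r/d}. \tag{6}$$

**Moving the point.** For $y\in\mathbb R^d$, let $\Gamma_y=(\Gamma\setminus\{a\})\cup\{y\}$. For every $x$,
$$\operatorname{dist}(x,\Gamma_y)^r\le\min\big(\phi(x),|x-y|\big)^r+(\phi(x)+t_a)^r\,\mathbf 1_{Q_a}(x).$$
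Indeed, the first term is an upper bound off $Q_a$, and the second is an upper bound on $Q_a$. By optimality, $\mathbb E\phi(X)^r\le\mathbb E\operatorname{dist}(X,\Gamma_y)^r$. Hence
$$(1-2^{-r})\,\mathbb E\big[\phi(X)^r;\,|X-y|<\phi(X)/2\big]\le g .$$
Integrate against $\nu(dy)$, and apply Fubini's theorem and (5) with $x=X$ and $t=\phi(X)$. This gives
$$\mathbb E\big[\phi(X)^{r+d}\,w(X)^{-\beta}\big]\lesssim g. \tag{7}$$

**Conclusion.** Let $\tau=s/(r+d)\in(0,1)$. By the choice of $\beta$,
$$\phi^s=(\phi^{r+d}w^{-\beta})^{\tau}\,(w^p)^{1-\tau}.$$
Hölder's inequality and (7) give $S^s\lesssim g^\tau$, that is, $S^{r+d}\lesssim g$. By (6), the finite number $u=N^{1/d}S$ then satisfies
$$u^{r+d}\lesssim u^r+1 .$$
Hence $u\lesssim1$. ∎
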